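# Existence and Minimal Size of Moment Closures in Nonlinear Schrödinger Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Moment closures for the nonlinear Schrödinger equation are now sought by sparse regression and by learned changes of coordinates. When such a search fails, it leaves open whether a larger library or a nonlinear transformation would succeed. We settle this question for the harmonically trapped equation in one dimension, with an arbitrary analytic, time-dependent nonlinearity. First, a closed system obtained by a smooth nonlinear transformation of moments is locally a function of linearly closed combinations of them. Second, we find all such combinations in the standard moment hierarchy. In particular, finitely many continuous functionals of the initial state determine the evolution of the second moment only if the equation is linear or quintic with a constant coefficient. Finally, for every other nonlinearity, on balls of data with exponentially decaying Hermite coefficients, the number of variables necessary and sufficient for accuracy $\varepsilon$ is of order $\log(1/\varepsilon)$.

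## 1. Introduction and Motivation

Nonlinear Schrödinger (NLS) equations govern light in graded-index media and matter waves in magnetic traps. In both settings one often measures only a few integrals of the field, such as its center and width. The method of moments looks for ordinary differential equations (ODEs) satisfied by these integrals [1, 2]. Pérez-García, Torres and Montesinos [1] identified the constant quintic nonlinearity as the one for which their three equations for width, chirp and energy close in one dimension. Their argument concerns those particular variables. It does not exclude a closure further up the hierarchy, a nonlinear closure, or one with other auxiliary quantities.

Data-driven methods make these possibilities practical to explore. Yang, Chen, Zhu and Kevrekidis [3] recovered known closures by sparse regression and found a linear closing transformation by optimizing over a Stiefel manifold. They also fitted approximate models for the nonlinearity $(2+\sin t)|u|^4$. They expected, without proof, that this last example has no exact closure, and they proposed nonlinear closing transformations as a next step. Their sequel [4] uses neural ODEs to handle sparse observations. It again optimizes over linear transformations of a prescribed rank and is assessed numerically. Nonexistence of finite closures has been proved in other settings, such as homogenized hyperbolic equations [5], but we know of no such theorem for the NLS moments.

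Here we determine what any search of this kind can find on an open set of initial conditions (ICs).

- Nonlinear transformations produce no new closures (Theorem 1). For autonomous equations, finitely many null-space computations therefore find all that can be closed in a given dictionary (Proposition 1).
- The closable part of the standard hierarchy is explicit for every analytic nonlinearity (Theorem 2). This proves the non-closure expected in [3], even when arbitrary continuous auxiliary variables are allowed.
- When the second moment does not close, the best error with $n$ variables lies between two decaying exponentials in $n$ (Theorem 3).

Section 2 recalls the moment equations and defines closure. Section 3 develops the general tools and the algorithm. Section 4 applies them, moving from closed to unclosed systems. One calculation is deferred to the appendix. All results are analytical.

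## 2. Moment Equation Theoretical Background

We consider

$$
iu_t=-\tfrac12u_{xx}+\tfrac12x^2u+g(|u|^2,t)u,\qquad x\in\mathbb R. \tag{2.1}
$$

The real function $g$ is analytic near $[0,\infty)\times\mathcal T$, where $\mathcal T$ is an open interval containing $[0,T]$. Multiplying $u$ by a time-dependent phase, we assume $g(0,t)=0$. We call $g$ **critical** if $g=g_0\rho^2$ for a constant $g_0$, possibly zero.

We use the standard local theory, which follows from Duhamel's formula (see, e.g., [6]). The equation is locally well posed, in both time directions, in $\Sigma=\{u\in H^1:xu\in L^2\}$. Solutions continue while their $\Sigma$ norm stays bounded. The flow preserves the Schwartz space $\mathcal S$ and is smooth on it.

**The moments.** Put

$$
\rho=|u|^2,\quad j=\operatorname{Im}(\bar uu_x),\quad G=\int_0^\rho g(s,t)\,ds,\quad W=\rho g-3G.
$$

The moments of [1, 3] are

$$
I_k=\int x^k\rho,\quad V_k=2^k\int x^kj,\quad K=\tfrac12\int|u_x|^2,\quad J=\int G,
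$$

and $E=K+J$. Let $D$ denote the total time derivative along (2.1). The balance laws

$$
\rho_t=-j_x,\qquad j_t=\tfrac14\rho_{xxx}-\big(|u_x|^2+\rho g-G\big)_x-x\rho \tag{2.2}
$$

and the energy balance give the known identities [1]

$$
DI_2=V_1,\qquad DV_1=4E-2I_2+2\int W,\qquad DE=-\tfrac12V_1+\int G_t. \tag{2.3}
$$

**Example 1.** For every $g$, we have $DI_0=0$, $DI_1=V_0$ and $DV_0=-I_1$.

**Example 2.** For critical $g$, we have $W=G_t=0$, so (2.3) is closed.

**Example 3.** For $g=(2+\sin t)\rho^2$, the system (2.3) contains the extra term $\frac13\cos t\int\rho^3$. This is the case left unresolved in [3].

To make our negative results independent of any library, we define closure broadly.

**Definition.** Let $U\subset\mathcal S$ be a nonempty open set of ICs whose solutions exist on $[0,T]$. An observable $Y(t,u)$ has an **$n$-dimensional closure** on $U$ if there are a continuous map $\Phi:U\to\mathbb R^n$ and an arbitrary function $\Lambda$ such that

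$$
Y(t,u(t))=\Lambda(t,\Phi(u_0))\qquad(u_0\in U,\ 0\le t\le T).
$$

This covers every uniquely solvable ODE model, autonomous or not, whose initial state depends continuously on $u_0$. Coefficients that are refitted continuously to each IC count as further components of $\Phi$. Both $U$ and $T$ may be arbitrarily small. We write

$$
\Omega=\{(t,u(t)):0<t<T,\ u_0\in U\},
$$

which is open in $\mathbb R\times\mathcal S$.

## 3. Methods

### 3.1 Reduction of nonlinear closures to linear ones

A **local moment** is a real functional

$$
F(t,u)=\int f(t,x,u,\dots,\partial_x^ru)\,dx
$$

whose density is polynomial in $x$, with coefficients real analytic in $t\in\mathcal T$ and in the jet $(u,\dots,\partial_x^ru)$, and vanishing at the zero jet. This class contains the moments above and is preserved by $D$.

Let $\mathbb K$ be the field of quotients of real analytic functions on $\mathcal T$, and let $\mathcal M$ be the $\mathbb K$-span of the local moments. Define

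$$
\nu(F)=\dim_{\mathbb K}\operatorname{span}_{\mathbb K}\{F,DF,D^2F,\dots\},\qquad
\mathcal C=\{F\in\mathcal M:\nu(F)<\infty\}.
$$

The $D$-invariant subspace $\mathcal C$ consists of the **linearly closed** moments. If $\nu=\nu(F)$ is finite, then $D^\nu F$ is a $\mathbb K$-combination of $F,\dots,D^{\nu-1}F$. This linear ODE is a $\nu$-dimensional closure on any time interval where its coefficients have no pole.

Below, $d$ is the real differential in $u$ at fixed $t$.

**Lemma 1.** *Let $F_1,\dots,F_m\in\mathcal M$ be independent over $\mathbb K$. For all but finitely many $t\in[0,T]$, the differentials $dF_a(t,u)$ are independent for $u$ in a dense open subset of $\mathcal S$.*

*Proof.* The vectors $(F_a(\cdot,u))_a$, $u\in\mathcal S$, span $\mathbb K^m$. Hence some determinant $\det[F_a(t,u_b)]$ is a nonzero element of $\mathbb K$. Fix $t$ away from its zeros and from all poles. The functionals $F_a(t,\cdot)$ are then independent over $\mathbb R$.

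Identify $\mathbb C$ with $\mathbb R^2$ and integrate by parts:

$$
dF_a(u)v=\int\mathcal E_a(x,z(x))\cdot v(x)\,dx,
$$

where $z(x)$ is a finite jet of $u$. As $x$, $z$ and $w\in\mathbb R^2$ vary, the vectors $(\mathcal E_a(x,z)\cdot w)_a$ span $\mathbb R^m$. Otherwise a nontrivial combination of the $F_a$ would have zero differential, and it would vanish identically because it vanishes at $u=0$.

Choose $m$ triples $(x_b,z_b,w_b)$ that give a basis. By continuity, the $x_b$ may be taken distinct. Some $\tilde u\in\mathcal S$ has jet $z_b$ at $x_b$ for every $b$. If $v_b\in C_c^\infty$ approximates $w_b\delta_{x_b}$ closely enough, then $\det[dF_a(\tilde u)v_b]\ne0$.

For any $u$, this determinant is analytic along the line $u+s(\tilde u-u)$ and is nonzero at $s=1$. It is therefore nonzero for arbitrarily small $s$, which proves density. Openness follows from continuity. ∎

The next lemma is a version of the observability rank condition [7].

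**Lemma 2.** *Let $Y$ be a smooth function of $t$ and finitely many local moments. If $Y$ has an $n$-dimensional closure, then $dY,dDY,\dots,dD^nY$ are dependent at every point of $\Omega$.*

*Proof.* Suppose they are independent at $(t_1,u_1)$. By the inverse function theorem, $(Y,\dots,D^nY)$ at time $t_1$ is injective on a small $(n+1)$-dimensional affine ball through $u_1$. Flow this ball back to time zero and apply $\Phi$. Two points with the same image have the same history of $Y$, hence the same derivatives at $t_1$, so they coincide. We obtain a continuous injection of an $(n+1)$-ball into $\mathbb R^n$, contrary to invariance of domain. ∎

**Theorem 1.**

*(a) Every closure of a local moment $F$ has dimension at least $\nu(F)$.*

*(b) Let $Y=\Psi(t,F_1,\dots,F_m)$, with $\Psi$ smooth and the $F_a$ local moments. If $Y$ has a finite-dimensional closure, then near each point of a dense open subset of $\Omega$ it is a smooth function of $t$ and of elements of $\mathcal C\cap\operatorname{span}_{\mathbb K}\{F_1,\dots,F_m\}$.*

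*Proof.* (a) If $\nu(F)>n$, then $F,\dots,D^nF$ are independent over $\mathbb K$. Lemmas 1 and 2 exclude an $n$-dimensional closure.

(b) We use a filtration of a kind familiar from algebraic control theory [8]. Let

$$
\mathcal M_i=\operatorname{span}_{\mathbb K}\{D^lF_a:l\le i,\ a\le m\}.
$$

The operator $D$ induces $\mathbb K$-linear surjections $\mathcal M_i/\mathcal M_{i-1}\to\mathcal M_{i+1}/\mathcal M_i$. The dimensions of these quotients cannot increase, so the maps are bijective from some index $i_0$ on. Set

$$
\mathcal W_i=\mathcal M_i\quad(i\ge i_0),\qquad
\mathcal W_{i-1}=\{F\in\mathcal W_i:DF\in\mathcal W_i\}\quad(i\le i_0).
$$

Then, for every integer $i$,

$$
D:\mathcal W_i/\mathcal W_{i-1}\longrightarrow\mathcal W_{i+1}/\mathcal W_i\quad\text{is injective.} \tag{3.1}
$$

As $i$ decreases, $\mathcal W_i$ stabilizes at a finite-dimensional invariant space $\mathcal W_{-\infty}\subset\mathcal C$.

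Choose a basis of $\mathcal M_0$ adapted to this filtration. It consists of elements $C_b\in\mathcal W_{-\infty}$ and elements $N_a$, each assigned a degree, such that those of degree $i$ lie in $\mathcal W_i$ and are independent modulo $\mathcal W_{i-1}$. After removing finitely many times from $\Omega$, we can write $Y=\tilde\Psi(t,C,N)$ and

$$
dY=\sum_b\phi_b\,dC_b+\sum_a\psi_a\,dN_a,
$$

where $\phi_b$ and $\psi_a$ are the partial derivatives of $\tilde\Psi$.

Suppose some $\psi_a$ is not identically zero on $\Omega$, and let $i$ be the largest degree for which this happens. Apply the last identity to a variation of solutions and differentiate $k$ times in $t$. This gives

$$
dD^kY=\sum_{\deg N_a=i}\psi_a\,dD^kN_a+R_k, \tag{3.2}
$$

where $R_k$ is a combination of differentials of elements of $\mathcal W_{i+k-1}$.

Let $n$ be the dimension of the closure. By (3.1), the elements $D^kN_a$ with $\deg N_a=i$ and $0\le k\le n$ belong to an adapted basis of $\mathcal W_{i+n}$. Lemma 1 provides a point of $\Omega$, away from all poles, where this basis has independent differentials and some $\psi_a$ of degree $i$ is nonzero. At that point the triangular form (3.2) makes $dY,\dots,dD^nY$ independent. This contradicts Lemma 2.

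Thus every $\psi_a$ vanishes. By Lemma 1, the map $(t,C,N)$ is a submersion on a dense open set. Near the image of each point of that set, $\tilde\Psi$ is therefore independent of $N$. ∎

**Remark 1.** Openness of $U$ matters. The spurious cubic model reported in the appendix of [3] is the oscillator of Example 1 multiplied by $0.040(I_1^2+V_0^2)$. It is exact on its training orbit, where $I_1^2+V_0^2=25$. Our theorems do not exclude models valid only on one orbit or on a special family of solutions.

### 3.2 Data-driven recovery of all closing transformations

Suppose that $g$ and a dictionary $\mathbf x=(F_1,\dots,F_m)^\top$ of linearly independent local moments have no explicit time dependence. Let $\mathcal V_0$ be the real span of the dictionary and put

$$
\mathcal V_{i+1}=\{F\in\mathcal V_i:DF\in\mathcal V_i\}.
$$

This chain ends at the largest $D$-invariant subspace $\mathcal V_*$ of $\mathcal V_0$.

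Let $\mathbf X,\dot{\mathbf X}\in\mathbb R^{N\times m}$ contain the exact values of $\mathbf x$ and $D\mathbf x$ at $N$ states. The following procedure is a continuous-time form of the subspace decomposition of Haseli and Cortés [9].

> **Algorithm 1.** Start from $\mathbf A=\mathbf I_m$.
>
> 1. Let the columns of $\mathbf B$ be an orthonormal basis of $\{b:\dot{\mathbf X}\mathbf Ab\in\operatorname{range}(\mathbf{XA})\}$.
> 2. If this space is zero, return the empty system. Otherwise, if $\mathbf B$ is not square, replace $\mathbf A$ by $\mathbf{AB}$ and go to step 1.
> 3. Return $\mathbf A$ and $\boldsymbol\Xi=(\mathbf{XA})^+\dot{\mathbf X}\mathbf A$, where $+$ denotes the pseudoinverse.

Part (a) below is a genericity statement in the spirit of [9, 10]. The new point is part (b), which says that this linear search misses no nonlinear transformation.

**Proposition 1.**

*(a) If $N\ge2m$, then for a dense open set of $N$-tuples of states, Algorithm 1 returns a basis $\mathbf A^\top\mathbf x$ of $\mathcal V_*$ and its exact dynamics.*

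*(b) Suppose $\mathbf y=\Psi(\mathbf x)$ satisfies $D\mathbf y=\mathbf f(t,\mathbf y)$ on $\Omega$, with $\Psi$ and $\mathbf f$ smooth. Then $\mathbf y$ is locally a function of $\mathbf A^\top\mathbf x$ on a dense open subset of $\Omega$.*

*Proof.* (a) By Lemma 1, a nonzero moment cannot vanish on an open set. We may thus choose the states successively, in any prescribed open sets, so that each lowers the dimension of the kernel of evaluation on $\mathcal V_0+D\mathcal V_0$. After at most $2m$ choices, evaluation is injective. This is an open condition, and under it each pass of the algorithm replaces $\mathcal V_i$ by $\mathcal V_{i+1}$.

(b) To each point of $\Omega$ attach the elements $Z_a=\sum_l\partial_l\Psi_a\,F_l\in\mathcal V_0$, with coefficients frozen at that point. Let $\dot Z_a$ be obtained by differentiating these coefficients along the flow. Take the differential of $D\mathbf y=\mathbf f$ and apply Lemma 1 to a basis of $\mathcal V_0+D\mathcal V_0$. This yields

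$$
\dot Z_a+DZ_a=\sum_b\frac{\partial f_a}{\partial y_b}Z_b
$$

on a dense subset of $\Omega$, and by continuity on all of it. If all $Z_a$ take values in $\mathcal V_i$, then so do $\dot Z_a$ and hence $DZ_a$. Thus they take values in $\mathcal V_{i+1}$, and by induction in $\mathcal V_*$. The conclusion follows wherever $\mathbf x$ is a submersion. ∎

### 3.3 A test that excludes closure

To decide whether $\nu(F)$ is finite we count differential orders, as in the symmetry approach to integrability [11]. The second variation of $F\in\mathcal M$ has a unique expression

$$
d^2F(u)[v,v]=\int\bar v\,Lv+\operatorname{Re}\int v\,Mv,
$$

where the differential operator $L$ is formally self-adjoint and $M$ equals its formal transpose. Their coefficients depend on $t$, $x$ and the jet of $u$. The order of each is the highest one whose coefficient is not identically zero. We say that $F$ has **type $r\ge0$** if $M$ is nonzero of order exactly $r$ and $L$ has order at most $r+1$.

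**Lemma 3.** *If $F$ has type $r$, then $DF$ has type $r+2$. Consequently $F\notin\mathcal C$.*

*Proof.* Write (2.1) as $u_t=\mathcal N(u)$. Then

$$
d^2(DF)[v,v]=d^2F_t[v,v]+d^3F[\mathcal N,v,v]+dF\big[d^2\mathcal N[v,v]\big]+2d^2F[v,d\mathcal N v].
$$

The first two terms only differentiate the coefficients of $L$ and $M$. The third has order zero, since $d^2\mathcal N$ contains no derivatives. In the fourth, $d\mathcal Nv=\frac i2v_{xx}+\beta_1v+\beta_2\bar v$ for certain functions $\beta_1,\beta_2$. Up to terms of order at most $r+1$, the operators of $DF$ are therefore

$$
L^+=\tfrac i2(L\partial_x^2-\partial_x^2L),\qquad M^+=\tfrac i2(M\partial_x^2+\partial_x^2M).
$$

The commutator has order at most $r+2$, and the anticommutator has order exactly $r+2$. So $DF$ has type $r+2$. The operators $M$ of $F,DF,D^2F,\dots$ have distinct orders, which makes these moments independent over $\mathbb K$. ∎

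**Lemma 4.** *Let $\alpha\in\mathbb K$ and $A,B\in\mathbb K[x]$, and let $S(\rho,t)$ be a $\mathbb K$-combination of $G$, $G_t$ and $W$. If*

$$
F=\alpha E+\int S+\int(A\rho+Bj)
$$

*belongs to $\mathcal C$, then $S=0$.*

*Proof.* Suppose $S\ne0$. Since $S=O(\rho^2)$, we have $S_{\rho\rho}\not\equiv0$. So $\int S$ has type $0$, with $M=2S_{\rho\rho}\bar u^2$. The last integral in $F$ has $M=0$ and $L$ of order at most one. If $\alpha=0$, then $F$ has type $0$.

If $\alpha\ne0$, divide by it, so that $\alpha=1$. By Lemma 3, $D\int S$ has type $2$. By (2.2) and (2.3), the other terms of $DF$ have $M$ of order at most zero and $L$ of order at most two. So $DF$ has type $2$. In both cases Lemma 3 gives $F\notin\mathcal C$. ∎

## 4. Results

### 4.1 Moment systems with an exact closure

For a function $\gamma(t)$, put

$$
H_\gamma=\gamma E-\tfrac14\gamma'V_1+\big(\tfrac12\gamma+\tfrac14\gamma''\big)I_2.
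$$

Equation (2.3) gives

$$
DH_\gamma=\tfrac14(\gamma'''+4\gamma')I_2+\int\big(\gamma G_t-\tfrac12\gamma'W\big).
$$

Hence $H_\gamma$ is conserved when $\gamma$ belongs to

$$
\Gamma_g=\{\gamma\in\operatorname{span}_{\mathbb R}(1,\cos2t,\sin2t):\ 2\gamma G_t=\gamma'W\}.
$$

These are invariants of the familiar energy and conformal type (cf. [12]). We show that, together with Example 1, they account for every closure in the hierarchy. Let $\mathcal D$ be the $\mathbb K$-span of $K$, $J$ and all $I_k$, $V_k$.

**Theorem 2.** *Let $U$ and $T$ be as in the definition of closure.*

*(a) $I_2$ has a finite-dimensional closure if and only if $g$ is critical. In that case the least dimension is three.*

*(b) If $g\not\equiv0$, then*

$$
\mathcal C\cap\mathcal D=\operatorname{span}_{\mathbb K}\{I_0,\ I_1,\ V_0,\ H_\gamma:\gamma\in\Gamma_g\}. \tag{4.1}
$$

*Consequently, if a smooth function of $t$ and finitely many standard moments has a finite-dimensional closure, then it depends only on $t$ and the moments in (4.1), in the local sense of Theorem 1(b).*

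*Proof.* (a) If a closure exists, then $I_2\in\mathcal C$ by Theorem 1. Lemma 4 applied to $DV_1$ gives $W=0$. Then $E\in\mathcal C$ by (2.3), and Lemma 4 applied to $DE$ gives $G_t=0$. The equations $\rho G_\rho=3G$ and $G_t=0$ say that $g$ is critical. For critical $g$, Example 2 is a closure. It is minimal because $I_2,V_1,E$ are independent, so that $\nu(I_2)=3$.

(b) The right side of (4.1) is contained in the left. For the converse we use two observations.

First, if $(a+bD)F\in\mathcal C$ with $a,b\in\mathbb K$ not both zero, then $F\in\mathcal C$. For $b=0$ this is clear. For $b\neq0$, adjoin $F$ to a finite-dimensional invariant space containing $(a+bD)F$; the result is again invariant.

Second, $\mathcal C$ is preserved by the translation derivative $\tau F=\partial_sF(t,u(\cdot-s))|_{s=0}$. Indeed, when $\xi''+\xi=0$, the map

$$
u\mapsto u(x-s\xi,t)\exp\big(is\xi'x-\tfrac i2s^2\xi\xi'\big)
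$$

takes solutions to solutions (cf. [1]). So, with $\kappa F=\partial_sF(t,e^{isx}u)|_{s=0}$, the $\mathbb K$-linear operator $\xi\tau+\xi'\kappa$ commutes with $D$ and preserves $\mathcal C$. The operator $\tau$ is a $\mathbb K$-combination of those given by $\xi=\cos t$ and $\xi=\sin t$.

Now let $F\in\mathcal C\cap\mathcal D$. Since $V_k$ is a multiple of $DI_{k+1}$, we can write

$$
F=\alpha E+\beta J+\sum_{k=0}^N(a_k+b_kD)I_k.
$$

Lemma 4 gives $\beta=0$. Note also that $\tau E=0$, $\tau I_k=kI_{k-1}$ and $\tau DI_k=kDI_{k-1}$.

Suppose $N\ge3$ and $(a_N,b_N)\ne(0,0)$. If $g$ is not critical, then $\tau^{N-2}F$ equals a nonzero multiple of $(a_N+b_ND)I_2$ modulo $I_0,I_1,V_0$. Hence $I_2\in\mathcal C$, which the proof of (a) excludes. If $g$ is critical, the same argument with $\tau^{N-3}F$ and Example 2 gives $I_3\in\mathcal C$. However, the appendix shows that

$$
(D^2+1)(D^2+9)I_3=-6g_0\int\rho_x^3. \tag{4.2}
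$$

The moment $\int\rho_x^3$ has type $2$: its $L$ has order two, and its $M$ has leading term $-12\rho_x\bar u^2\partial_x^2$. Since $g_0\ne0$, this contradicts Lemma 3.

After subtracting a combination of $I_0,I_1,V_0$, we are left with $F=\alpha E+bV_1+cI_2$. If $g$ is critical we are done. In that case $\Gamma_g$ is three-dimensional, and the $H_\gamma$ span $E,V_1,I_2$ because the Wronskian of $1,\cos2t,\sin2t$ is nonzero.

Let $g$ be noncritical. If $\alpha=0$, the first observation forces $b=c=0$. Otherwise normalize $\alpha=1$. By (2.3),

$$
DF-4bF=\int(G_t+2bW)+\big(b'+c-\tfrac12-4b^2\big)V_1+(c'-2b-4bc)I_2.
$$

Lemma 4 gives $G_t+2bW=0$. Since $I_2\notin\mathcal C$, the first observation makes both remaining coefficients vanish. On an interval free of poles, set $\gamma=\exp(-4\int b\,dt)$. The three conditions become

$$
2\gamma G_t=\gamma'W,\qquad \gamma c=\tfrac12\gamma+\tfrac14\gamma'',\qquad\gamma'''+4\gamma'=0.
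$$

By analytic continuation, $\gamma\in\Gamma_g$ and $F=H_\gamma/\gamma$. This proves (4.1). The last assertion is Theorem 1(b). ∎

### 4.2 Examples of what coordinate transformations can close

**Constant quintic nonlinearity.** Let $g=g_0\rho^2$ with $g_0\neq0$. The space (4.1) is spanned by $I_0,I_1,V_0,I_2,V_1,E$. For the dictionary $(I_2,V_1,K,J)$ of [3, 4], Algorithm 1 returns the span of $I_2,V_1,K+J$ from eight generic states, without being given the rank. Neither $K$ nor $J$ has a closure of any dimension, and neither does $I_k$ for $k\ge3$. This is consistent with the observation in [3] that the fitted models predict $K+J$ but miss $K$ and $J$ separately.

**Other autonomous nonlinearities.** Here $G_t=0$ and $W\ne0$, so $\Gamma_g$ consists of the constants. Only $I_0,I_1,V_0$ and the Hamiltonian $E+\frac12I_2$ remain. This covers the cubic Gross–Pitaevskii equation and the cubic–quintic and saturable models.

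**Modulated quintic nonlinearity.** In Example 3, $W=0$ and $G_t\ne0$, so $\Gamma_g=\{0\}$. Only $I_0,I_1,V_0$ remain. None of $I_2,V_1,E$ can be closed by adding finitely many continuous auxiliary variables, whatever functions of time the library contains.

### 4.3 Approximation of unclosed moment systems

We now ask how large an approximate model must be. Let $h_k$ be the normalized Hermite functions. For $u=\sum c_kh_k$ and $\sigma>0$, put

$$
\|u\|_\Sigma^2=\sum(k+\tfrac12)|c_k|^2,\qquad\|u\|_\sigma^2=\sum e^{2\sigma k}|c_k|^2.
$$

Fix $u_*$ with $\|u_*\|_\sigma<\infty$ and $r>0$, and let $\mathcal B=\{u:\|u-u_*\|_\sigma\le r\}$. The best error with $n$ variables is

$$
\varepsilon_n=\inf_{\Phi,\Lambda}\ \sup_{u_0\in\mathcal B}\ \sup_{0\le t\le T}\big|I_2(t)-\Lambda(t,\Phi(u_0))\big|,
$$

where $\Phi:\mathcal B\to\mathbb R^n$ is continuous and $\Lambda$ is arbitrary. This is a nonlinear width of the kind introduced by DeVore, Howard and Micchelli [13], whose use of the Borsuk–Ulam theorem we follow.

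Assume that solutions exist on $[0,T]$ for all data in an open $\Sigma$-ball centered at zero and containing $\mathcal B$. This always holds for small $T$. In Example 3 it holds for every $T$, because $D(E+\frac12I_2)\le E+\frac12I_2$. For small $\sigma$, each of the three ICs used for that example in [3] is an admissible center $u_*$.

**Theorem 3.** *If $g$ is not critical, there are $c,C>0$, independent of $n$, such that*

$$
e^{-Cn}\le\varepsilon_n\le Ce^{-cn}\qquad(n\ge1).
$$

*Thus the least number of variables that gives accuracy $\varepsilon$ is of order $\log(1/\varepsilon)$ as $\varepsilon\to0$.*

The proof uses two classical inequalities.

- **Turán–Nazarov [14].** Let $p$ be a trigonometric polynomial with $\ell$ exponential terms, and let $Q$ be a subset of a period with positive measure. The sum of the moduli of the coefficients of $p$ is at most $(C/|Q|)^{\ell-1}\sup_Q|p|$, with $C$ depending only on the period.
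- **Two constants [15].** Let $Z\subset\mathbb C$ be an open disc or rectangle, $Q\subset Z$ a nondegenerate closed segment, and $Z'\subset Z$ compact. There is $\theta\in(0,1)$ such that $\sup_{Z'}|f|\le(\sup_Q|f|)^\theta(\sup_Z|f|)^{1-\theta}$ for every bounded holomorphic $f$ on $Z$.

*Proof.* Constants may change from line to line but do not depend on $n$.

The map $\mathcal I:u_0\mapsto I_2(\cdot)\in C[0,T]$ is real analytic on the $\Sigma$-ball. This follows from the analytic implicit function theorem, applied to Duhamel's equation in $C([0,T];\Sigma)$. The nonlinearity is analytic there because $\Sigma$ is an algebra embedded in $L^\infty$, and the linearized equation is an invertible Volterra equation. Since $\mathcal B$ is compact in $\Sigma$, both $d\mathcal I$ and $d^2\mathcal I$ are bounded on it.

*Step 1: the upper bound.* Let $\Phi$ record the first $\lfloor n/2\rfloor$ complex Hermite coefficients of $u_0-u_*$. Let $\Lambda$ evaluate $\mathcal I$ at $u_*$ plus this truncation, which is a point of the convex set $\mathcal B$. The error is at most

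$$
C\sup_{k\ge\lfloor n/2\rfloor}\sqrt{k+\tfrac12}\,e^{-\sigma k}\le Ce^{-cn}.
$$

*Step 2: test functionals.* For $\varphi\in C_c^\infty(0,T)$, set $\lambda_\varphi(y)=-\int y\,(\varphi'''+4\varphi')\,dt$. By (2.3),

$$
\lambda_\varphi(\mathcal I(u_0))=\iint(4G_t\varphi-2W\varphi')\,dx\,dt. \tag{4.3}
$$

Expand $G=\sum_{m\ge2}G_m(t)\rho^m$ near $\rho=0$. The coefficient of $\rho^m$ in the integrand is

$$
\mathcal L_m\varphi=4G_m'\varphi-2(m-3)G_m\varphi'.
$$

Since $g$ is not critical, there is a least $m$ with $\mathcal L_m\ne0$. Choose a compact interval in $(0,T)$ on which $G_m$ has no zero if $m\ne3$, or on which $G_3'$ has no zero if $m=3$. Take a smooth $\chi\ge0$, supported in its interior and equal to one on a subinterval.

For smooth $p$, the equation $\mathcal L_m\varphi=\chi p$ has a compactly supported solution under at most one linear condition on $p$. If $m=3$, take $\varphi=\chi p/(4G_3')$. If $m\ne3$, put $\omega=|G_m|^{2/(m-3)}$. The equation then reads

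$$
(\varphi/\omega)'=-\frac{\chi p}{2(m-3)G_m\omega},
$$

and the condition is that the right side has integral zero.

Let $N=2n$. We can therefore choose $N$ real polynomials

$$
p_a=\sum_{k=0}^Np_{ak}\cos2kt
$$

that satisfy this condition and are orthonormal in $L^2(\chi\,dt)$. By Chebyshev's inequality, each satisfies $|p_a|\le C$ on a set whose measure is bounded below. The Turán–Nazarov inequality gives $|p_{ak}|\le e^{Cn}$. Let $\lambda_a$ be the functional associated with the solution of $\mathcal L_m\varphi=\chi p_a$. The formulas above give $\|\lambda_a\|\le e^{Cn}$.

*Step 3: test directions.* The generating function of the Hermite polynomials yields

$$
\mu_k:=\int h_0^{2m-1}h_{2k}\,dx=\frac{\pi^{(1-m)/2}}{\sqrt m}\,\frac{\sqrt{(2k)!}}{2^kk!}\Big(\frac1m-1\Big)^k.
$$

Since $m\ge2$, we have $|\mu_k|\ge e^{-C(k+1)}$. Define

$$
v_b=\sum_{k=0}^N\frac{p_{bk}}{2m\mu_k}h_{2k},\qquad \mathbf R(u)=\big[\lambda_a(d\mathcal I(u)v_b)\big]_{a,b=1}^N.
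$$

Then $\|v_b\|_\sigma\le e^{Cn}$.

The solution with datum $\delta h_0$ is $\delta e^{-it/2}h_0+O(\delta^3)$. Its variation in the direction $h_{2k}$ is $e^{-i(2k+1/2)t}h_{2k}+O(\delta^2)$. The corresponding variation of $\int\rho^m$ has leading term $2m\delta^{2m-1}\mu_k\cos2kt$. By (4.3) and orthonormality, for each fixed $n$,

$$
\mathbf R(\delta h_0)=\delta^{2m-1}\mathbf I_N+O(\delta^{2m})\qquad(\delta\to0). \tag{4.4}
$$

*Step 4: from small data to $\mathcal B$.* The operator-valued function $d\mathcal I(s_1h_0+s_2u_*)$ has a bounded holomorphic extension to a product $\{|s_1|<2\delta_0\}\times Z$, where $Z$ is a thin rectangle around $[0,1]$. This domain does not depend on $n$. On it $\|\mathbf R\|\le e^{Cn}$, so

$$
\Delta(s_1,s_2)=\det\mathbf R(s_1h_0+s_2u_*)
$$

satisfies $|\Delta|\le e^{Cn^2}$. By (4.4), the coefficient of $s_1^{(2m-1)N}$ in $\Delta(s_1,0)$ equals one. Cauchy's estimate gives

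$$
\max_{|s_1|=\delta_0}|\Delta(s_1,0)|\ge\delta_0^{(2m-1)N}.
$$

Fix a small real rectangle about $(s_1,s_2)=(0,1)$ whose image lies within $\|\cdot\|_\sigma$-distance $r/2$ of $u_*$. Apply the two-constants inequality once in each variable. It gives a point $u_1$ of this image with $|\det\mathbf R(u_1)|\ge e^{-Cn^2}$.

Let $\varsigma_1\ge\dots\ge\varsigma_{2n}$ be the singular values of $\mathbf R(u_1)$. Their product is at most $\varsigma_1^n\varsigma_{n+1}^n$, and $\varsigma_1\le e^{Cn}$. Hence $\varsigma_{n+1}\ge e^{-C_1n}$ for some $C_1>0$.

*Step 5: two ICs that the model cannot distinguish.* There is an $(n+1)$-dimensional subspace of $\mathbb R^N$ on which $|\mathbf R(u_1)z|\ge e^{-C_1n}|z|$. Put

$$
u_z=u_1+\sum_bz_bv_b,\qquad f(z)=\big(\lambda_a(\mathcal I(u_z))\big)_a.
$$

For a sufficiently large $C_2$, the bound $|z|\le e^{-C_2n}$ implies $u_z\in\mathcal B$ and $\|d^2f(z)\|\le e^{C_2n}$. Let $\eta=e^{-(C_1+C_2)n}$. On the sphere of radius $\eta$ in our subspace, Taylor's formula gives

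$$
|f(z)-f(-z)|\ge2\eta e^{-C_1n}-e^{C_2n}\eta^2=\eta e^{-C_1n}.
$$

The bound on the $\lambda_a$ then gives $\|\mathcal I(u_z)-\mathcal I(u_{-z})\|_\infty\ge e^{-Cn}$.

For any continuous $\Phi:\mathcal B\to\mathbb R^n$, the Borsuk–Ulam theorem provides $z$ on this $n$-sphere with $\Phi(u_z)=\Phi(u_{-z})$. The model makes the same prediction for both ICs. Its error on one of them is at least half the distance between their outputs, which proves the lower bound. ∎

**Remark 2.** Theorem 3 counts variables and says nothing about computational cost, since the function $\Lambda$ in Step 1 solves the PDE. The lower bound applies to every model covered by our definition, including the sparse-regression and neural ODE models of [3, 4] whenever their initial states and coefficients depend continuously on the IC.

## 5. Conclusion and Future Directions

On open sets of ICs, the exact closure problem for the moments of (2.1) reduces to a linear one, and (4.1) solves it for the whole standard hierarchy. The second moment has only two possible behaviors. It is described exactly by three variables when the nonlinearity is critical. Otherwise no finite number of variables suffices, and the number required on the balls of Section 4.3 grows like $\log(1/\varepsilon)$.

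Several questions remain. Proposition 1 assumes exact moments and derivatives, and a version that is stable under noise would be useful. We have not determined the best constants in Theorem 3, or whether an inexpensive ODE attains its rate. Theorem 1 rests mainly on the locality and analyticity of the moments, so it is natural to seek versions in higher dimensions and for dissipative models such as the Fisher–KPP equation.

## Appendix. The third moment for the quintic nonlinearity

We prove (4.2). Let $g=g_0\rho^2$, so that $\rho g=3G$, and put

$$
e=\tfrac12|u_x|^2+G,\qquad q=\tfrac12\operatorname{Im}(\bar u_xu_{xx})+gj.
$$

The energy balance is $e_t+q_x=-xj$. Define $T_1=\int x^2j$, $T_2=\int xe$ and $T_3=\int q$. This balance and (2.2) give

$$
DI_3=3T_1,\qquad DT_1=4T_2-I_3,\qquad DT_2=T_3-T_1.
$$

The integral $\int\operatorname{Im}(\bar u_xu_{xx})$ is the expectation of $(-i\partial_x)^3$. Commuting this operator with the potential $\frac12x^2+g$ gives

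$$
D\int\operatorname{Im}(\bar u_xu_{xx})=-\int(x+g_x)\big(3|u_x|^2-\rho_{xx}\big),\qquad g_x=2g_0\rho\rho_x.
$$

By (2.2) and integration by parts,

$$
D\int gj=\int\big(g_0\rho_xj^2-\tfrac14g_x\rho_{xx}+g_x|u_x|^2-3xG\big).
$$

Therefore

$$
DT_3=-3T_2+g_0\int\rho_x\big(j^2-\rho|u_x|^2\big)+\frac{g_0}2\int\rho\rho_x\rho_{xx}.
$$

Since $\rho|u_x|^2=j^2+\frac14\rho_x^2$ and $\int\rho\rho_x\rho_{xx}=-\frac12\int\rho_x^3$, this becomes

$$
DT_3=-3T_2-\frac{g_0}2\int\rho_x^3.
$$

It follows that

$$
D^2I_3=12T_2-3I_3,\qquad D^4I_3=-120T_2+21I_3-6g_0\int\rho_x^3.
$$

Forming $D^4I_3+10D^2I_3+9I_3$ gives (4.2). ∎
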